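# Khovanov Homology, Line Defects and Framed BPS States

Claude

*Autonomous unpublished manuscript*

**Abstract.** The framed BPS states of a line defect are usually known only through an index. For theories of class $\mathcal S[A_1]$ we construct graded vector spaces behind this index. To any tangle in the thickened UV curve and any triangulation we attach a finite dimensional homology over $\mathbb F_2$, graded by charge, spin and R-charge. Its Euler characteristic is the quantum trace, and for a link in a ball it is Khovanov homology. We prove that the OPE and the framed wall-crossing formula hold for its full Poincaré polynomial. For half-BPS defects we prove that there are no exotic states and that pyramid partitions label a basis. We work out the case of $SU(2)$ super Yang-Mills.

## 1 Introduction

A line defect in an $\mathcal N=2$ theory binds BPS particles, and the resulting framed BPS states determine its infra-red expansion [1]. When the theory has a BPS quiver, these states can be studied through framed quiver representations [2,3]. Cirafici [4] computed their Witten indices for several families of defects by localization, as signed counts of pyramid partitions. He left open the extension to the protected spin character, and suggested that in class $\mathcal S$ it should come from a version of Khovanov homology for links in the thickened UV curve.

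The index is now well understood for $\mathcal S[A_1]$ theories. It is identified with the quantum trace of Bonahon and Wong [5,6], which can also be constructed from Muller's skein algebra [7,8]. Its positivity for simple curves was proved in [9]. Refined localization was developed in [10], and Allegretti [11] attached cohomologies of quiver Grassmannians to laminations.

Neitzke and Yan [12], building on [13], extended the index to arbitrary links. These describe "fat" defects, which preserve only the generators $J_3$ and $I_3$ of spin and R-symmetry. They asked for the bigraded spaces of states. Link homologies in thickened surfaces do exist [14,15], but they are graded by curves rather than by infra-red charges. To our knowledge the spaces asked for in [4,12] have not been constructed.

In this paper we construct them for $\mathcal S[A_1]$. We place the defect above many copies of the edges of a triangulation and take the tangle homology of Asaeda, Przytycki and Sikora [14]. The main step is a product formula for this homology. It shows that the result is independent of the number of copies, and it lifts both the OPE and wall-crossing from the index to the homology. Its proof combines the extra differential of Batson and Seed [16] with a $\partial\bar\partial$-argument in the style of [17].

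We work over $\mathbb F_2$ and with $A_1$ only, so the $SU(3)$ and $SO(8)$ examples of [4] are not covered. Identifying our homology with the physical space of states is a proposal. What we prove are the properties listed in the Theorem of Section 2.

This paper is organized as follows. Section 2 reviews line defects and states the result. Section 3 constructs the homology and proves the OPE and the wall-crossing formula. Section 4 treats pyramid partitions and the absence of exotics. Section 5 applies the formalism to $SU(2)$, and Section 6 lists open problems.

## 2 Theories of class $\mathcal S[A_1]$ and line defects

### 2.1 Line defects

Let $\mathcal C$ be a compact connected oriented surface with non-empty boundary and marked points on every boundary component. We assume it admits an ideal triangulation $\Delta$, in which we include the boundary edges. No triangle is self-folded. The boundary components are the irregular punctures of the theory; regular punctures are treated in Section 3.5. We replace each marked point by a short boundary interval.

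A line defect is a framed *tangle* $L\subset\mathcal C\times(0,1)$, with endpoints over the marked intervals and vertical framing there. An *isotopy* preserves the order of the heights of the endpoints on each interval, including ties. A *loose isotopy* need not. We write $L*L'$ for $L$ placed above $L'$.

For two endpoints on the same interval, look from the boundary into $\mathcal C$. Set $\epsilon=+1$ if the higher one is on the right, $\epsilon=-1$ if it is on the left, and $\epsilon=0$ if they are level.

A *returning arc* is an arc homotopic into one marked interval. A *lamination* is a crossingless diagram with level endpoints and without contractible circles or returning arcs. Laminations are the half-BPS defects. An *arc system* is a lamination without closed components, and it is *filling* if it cuts $\mathcal C$ into discs.

### 2.2 IR vevs and the protected spin character

At a crossing, the $A$-smoothing is the one in which a traveller arriving along the upper strand turns left. The other is the $B$-smoothing. Muller's skein algebra is spanned by tangles, with product $*$ and the following relations:

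- a crossing equals $q^{1/2}$ times its $A$-smoothing plus $q^{-1/2}$ times its $B$-smoothing;
- a contractible circle equals $-q-q^{-1}$, and a returning arc is zero;
- a diagram equals $q^{\sum\epsilon/4}$ times the same diagram with level endpoints.

For $k\in\mathbb N^\Delta$ let $X^k$ be the arc system with $k_e$ copies of each edge $e$. Then
$$X^kX^l=q^{\langle k,l\rangle}X^{k+l},$$
where $\langle k,l\rangle$ is $\frac14\sum\epsilon$ over the pairs formed by an endpoint of $X^k$ and one of $X^l$ in $X^k*X^l$. The same rule defines a quantum torus $\mathbb T_\Delta$ with basis $X^\gamma$, $\gamma\in\mathbb Z^\Delta$.

Laminations form a basis of the skein algebra, and inverting the edges embeds it in $\mathbb T_\Delta$ as an Ore localization [7, Theorem 6.14]. So each defect has an expansion
$$F_\Delta(L)=\sum_\gamma\underline{\overline\Omega}(L,\gamma;q)\,X^\gamma .$$
For links this is the quantum trace, after the monomial change to shear coordinates [8, Theorem 1]. Its coefficients are interpreted as the protected spin characters $\mathrm{Tr}\,q^{2J_3}(-q)^{2I_3}$. The indices of [4] are their values at $q=-1$.

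All the tori $\mathbb T_\Delta$ share the skew field of the skein algebra. For a flip, this identification is the quantum cluster transformation, that is, the framed wall-crossing formula for one hypermultiplet [1,7].

### 2.3 Framed BPS homology

We will construct finite dimensional $\mathbb F_2$-vector spaces $\mathcal H^{j,r}_\gamma(L)$, where $j\in\frac14\mathbb Z$ stands for $2J_3$ and $r\in\mathbb Z$ for $2I_3$. Set
$$P_\Delta(L)=\sum_{\gamma,j,r}\dim\mathcal H^{j,r}_\gamma(L)\;q^j\,t^r\,X^\gamma\ \in\ \mathbb T_\Delta[t^{\pm1}].$$

**Theorem.** *The spaces $\mathcal H^{j,r}_\gamma(L)$ are isotopy invariants, with the following properties.*

1. *(Index) $P_\Delta(L)|_{t=-q}=F_\Delta(L)$.*
2. *(OPE) $P_\Delta(L_1*L_2)=P_\Delta(L_1)P_\Delta(L_2)$ for all tangles.*
3. *(Wall-crossing) For every $r$, the coefficient of $t^r$ in $P_\Delta(L)$ is an element of the skew field that does not depend on $\Delta$.*
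4. *(No exotics) For a product of laminations the homology lies in $r=0$, and has a basis labelled by pyramid partitions.*
5. *A link in a ball has only charge $\gamma=0$, where one finds its framed Khovanov homology. Taking the mirror image sends $(j,r)$ to $(-j,-r)$.*

Part 3 says that any defect, however knotted, splits into R-charge sectors that separately obey the wall-crossing formula and have non-negative coefficients in every triangulation.

## 3 Framed BPS degeneracies from link homology

### 3.1 The chain complex

Let $D$ be a diagram and $S$ a filling arc system. An *$S$-state* is a smoothing of all crossings of $D$ which becomes isotopic to $S$ once its contractible circles are deleted. To each $S$-state we assign one factor $V=\mathbb F_2[x]/(x^2)$ per circle. Let $C(D;S)$ be the direct sum of these tensor products.

If the state has $a$ smoothings of type $A$ and $b$ of type $B$, we set
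$$j=\tfrac12(a-b)+\tfrac14\textstyle\sum\epsilon,\qquad r=\#\{\text{labels }x\}-\#\{\text{labels }1\}.$$

A saddle between two $S$-states acts as follows:

- merging two circles is the multiplication of $V$;
- splitting a circle is $1\mapsto 1\otimes x+x\otimes1$, $x\mapsto x\otimes x$;
- absorbing a circle into an arc is $1\mapsto1$, $x\mapsto0$;
- emitting a circle from an arc is $1\mapsto x$.

Every other saddle acts by zero. The differential is the sum of the saddles from $A$ to $B$, and has bidegree $(-1,+1)$. This is the complex of [14] modulo 2. It is proved there that $d^2=0$ and that the homology $H(D;S)$ is invariant under the framed Reidemeister moves. We need five further properties.

**(H1)** *$H$ is an isotopy invariant, and a loose isotopy only shifts $j$, by an amount independent of $S$.*

When one endpoint passes above another, a crossing appears next to the boundary. One of its smoothings contains a returning arc and gives no $S$-states. The other restores the old diagram, and its contribution $\pm\frac12$ to $j$ cancels the change of $\epsilon$. A change of heights alone affects only $\sum\epsilon$.

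**(H2)** *If $D$ contains a returning arc which takes part in no crossing, then $H(D;S)=0$.* There are no $S$-states in this case.

**(H3)** *The two smoothings of a crossing give an exact sequence, up to shifts of $j$,*
$$\cdots\to H^r(D_B;S)\to H^r(D;S)\to H^r(D_A;S)\to H^{r+1}(D_B;S)\to\cdots$$
Indeed the states with a $B$-smoothing at that crossing span a subcomplex.

**(H4)** *The mirror diagram has the dual complex, with both gradings reversed.* The duality exchanges the labels $1$ and $x$.

**(H5)** For a point $p$ of $D$, let $x_p$ multiply by $x$ the label of the circle through $p$. It acts by zero on states where $p$ lies on an arc. This is a chain map. *If $f$ is a saddle with feet $p,p'$, and $f'$ is the reverse saddle, then*
$$f'f=x_p+x_{p'}. \tag{3.1}$$

If both feet lie on arcs, both sides vanish. If one foot lies on a circle, the saddle leads to another $S$-state, because the complement of $S$ consists of discs. Then (3.1) follows from the four formulas above.

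By (3.1), the reverse saddle at a crossing is a homotopy between the operators $x_p$ on opposite sides of it. Hence on homology $x_p$ depends only on the component containing $p$, and it vanishes on arc components. The Reidemeister equivalences are local [18], so they commute with these operators.

We collect the homology in the isotopy invariant
$$[\![D]\!]=\sum_{S\ \mathrm{filling}}P(D;S)\,S,\qquad P(D;S)=\sum_{j,r}\dim H^{j,r}(D;S)\,q^jt^r .$$
It lies in the skein algebra with $t^{\pm1}$ adjoined.

### 3.2 Complete diagrams

Call a diagram *complete* if each of its smoothings either contains a returning arc or consists of a filling arc system and contractible circles. For a complete diagram, $[\![D]\!]$ at $t=-q$ is the Kauffman state sum, so it equals the class of $D$ in the skein algebra. We say that $D$ is *$\Delta$-complete* if, in addition, all these arc systems are monomials $X^k$.

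Draw $L$ transverse to the interior edges, meeting the edge $f$ in $n_f$ points, with its endpoints in the corners of the triangles. Call $N\in\mathbb N^\Delta$ *large* if $N_f>n_f$ on interior edges and $N_f=0$ on boundary edges.

**Lemma 1.** *For $N$ large, $L*X^N$ and $X^N*L$ are $\Delta$-complete. If instead $N_e=0$ for one interior edge $e$, they are still complete, and each arc system that occurs is a monomial in $\Delta$ or in the triangulation $\Delta'$ obtained by flipping $e$.*

*Proof.* Near an interior edge $f$ with $N_f>n_f$, the diagram is a grid of $n_f\times N_f$ crossings. From each of two opposite sides of the grid, $N_f$ strands run without crossings to a marked interval.

If a smoothing joins two strands on the same one of these sides, it has a returning arc. Otherwise at most $2n_f<2N_f$ of these strands are joined to the other two sides of the grid. So two of them are joined to each other across the grid, and form a copy of $f$.

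Thus a smoothing without returning arcs contains all these edges. Its other components lie in the complementary strips and triangles, or in the quadrilateral around $e$. They are contractible circles, copies of edges, or copies of one diagonal of the quadrilateral. ∎

### 3.3 A product formula

**Proposition 2.** *Let each of $D,D'$ be a complete diagram or an arc system, and let $K$ be filling. Suppose that $H(S*S';K)$ is zero or one-dimensional with $r=0$, for all arc systems $S,S'$ occurring in smoothings of $D,D'$. Then*
$$H(D*D';K)\;\cong\;\bigoplus_{S,S'}H(D;S)\otimes H(D';S')\otimes H(S*S';K)$$
*as bigraded spaces.*

Here, if $D$ is itself an arc system, $H(D;S)$ means $\mathbb F_2$ for $S=D$ and zero otherwise. We begin with an algebraic fact.

**Lemma 3.** *Let $E$ be a finite dimensional graded vector space with commuting differentials $d_\pm$ of degree $\pm1$. If both homologies vanish outside the same degree $\rho$, then $I=\operatorname{im}d_+$ is acyclic for $d_-$.*

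*Proof.* Write $H_y$ for $d_-$-homology in degree $y$, and let $Z=\ker d_+$. The quotient $Z/I$ is concentrated in degree $\rho$, and $d_+$ identifies $(E/Z)_y$ with $I_{y+1}$. So we have exact sequences
$$H_{y+1}(Z/I)\to H_y(I)\to H_y(Z)\to H_y(Z/I),$$
$$H_{y+2}(I)\to H_y(Z)\to H_y(E)\to H_{y+1}(I)\to H_{y-1}(Z).$$
Suppose that $H(I)\neq0$.

Let $y$ be its top degree. Unless $y=\rho-1$, the maps $H_y(I)\to H_y(Z)\to H_y(E)$ are injective, which forces $y=\rho$. So the top degree is at most $\rho$.

Now let $y$ be its bottom degree. The sequence $H_{y-1}(E)\to H_y(I)\to H_{y-2}(Z)$ is exact, and $H_{y-2}(Z)$ injects into $H_{y-2}(Z/I)$. So $y$ is $\rho+1$ or $\rho+2$, a contradiction. ∎

*Proof of Proposition 2.* Call a crossing of $D*D'$ *mixed* if it is between $D$ and $D'$, and *internal* otherwise. A smoothing $v$ of the internal crossings gives crossingless diagrams $T,T'$. We have
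$$C(D*D';K)=\bigoplus_vC_v,\qquad C_v=C(T*T';K).$$
Let $y$ be the part of $j$ coming from mixed crossings and mixed pairs of endpoints.

**Three differentials.** Write the differential as $d_0+d_-$, the sums over internal and mixed crossings. Let $d_+$ be the sum of the reverse saddles at the mixed crossings, as in [16]. Then $d_\pm$ has $y$-degree $\pm1$.

The diagram $D'*D$ has the same states, with $y$ reversed and differential $d_0+d_+$. Hence all three operators square to zero, and $d_0$ commutes with $d_\pm$.

The operators $d_+$ and $d_-$ also commute. Saddles at different crossings commute. By (3.1), each mixed crossing contributes $x_p+x_{p'}$ to $d_+d_-+d_-d_+$, where $p,p'$ lie on $T$ just before and after it. The sum telescopes along each component of $T$. It gives zero on a circle, and also on an arc, since $x_p=0$ at an endpoint.

**Homology at a vertex.** If $T$ or $T'$ has a returning arc, we shrink it towards the boundary, and both homologies of $C_v$ vanish by (H2). Otherwise $T,T'$ consist of arc systems $S,S'$ and $c$ contractible circles in total. Shrinking the circles gives
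$$H(C_v,d_-)\cong V^{\otimes c}\otimes H(S*S';K),\qquad G_v:=H(C_v,d_+)\cong V^{\otimes c}\otimes H(S'*S;K),$$
with $y$ reversed in the second formula. Since $S'*S$ is the mirror of $S*S'$, (H4) shows that both are concentrated in the same degree $y$. So Lemma 3 applies to each $C_v$.

**Reduction to the vertices.** Consider the chain maps, for the differential $d_0+d_-$,
$$C(D*D';K)\ \longleftarrow\ \ker d_+\ \longrightarrow\ \ker d_+/\operatorname{im}d_+=\bigoplus_vG_v .$$
The cokernel of the first and the kernel of the second are both isomorphic to $\operatorname{im}d_+$. Filter this complex by the number of internal $B$-smoothings. Lemma 3 then shows that it is acyclic, so both maps are quasi-isomorphisms. On $\bigoplus_vG_v$ the operator $d_-$ vanishes, because each $G_v$ lies in a single degree $y$.

**The remaining differential.** By (H5), each non-zero $G_v$ is free of rank one over $\mathbb F_2[x_1,\dots,x_c]/(x_i^2)$, with one variable for each circle. Its generator $g_v$ is its unique non-zero element with $r=-c$. An internal saddle raises $r$ by one and commutes with the operators $x_p$.

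If the saddle preserves the number of circles, it acts by zero, since $r\equiv c \pmod 2$ on $G_v$.

Otherwise it preserves $S$ and $S'$. Of this saddle and its reverse, let $f:G_v\to G_w$ be the one that removes a circle, and let $f'$ be the other. The feet of $f$ lie on different components, at least one of them a circle. So $f'f=x_p+x_{p'}$ is non-zero on $G_v$. This forces
$$f(g_v)=g_w,\qquad f'(g_w)=(x_p+x_{p'})\,g_v .$$
By linearity, $f$ and $f'$ are exactly the maps of Section 3.1. Therefore
$$\Big(\bigoplus_vG_v,\ d_0\Big)\cong\bigoplus_{S,S'}C(D;S)\otimes C(D';S')\otimes H(S*S';K),$$
and taking homology proves the claim. ∎

### 3.4 The OPE and wall-crossing

The tangle $X^k*X^l$ has a crossingless diagram. Its homology is therefore a single class, in the sector $X^{k+l}$, with $(j,r)=(\langle k,l\rangle,0)$. For $\Delta$-complete $D,D'$, Proposition 2 gives
$$[\![D*D']\!]=[\![D]\!][\![D']\!],\qquad[\![D*X^l]\!]=[\![D]\!]X^l,\qquad[\![X^l*D]\!]=X^l[\![D]\!]. \tag{3.2}$$

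**Definition.** For $N$ large, the *framed BPS homology* of $L$ is
$$\mathcal H^{j,r}_\gamma(L)=H^{\,j+\langle\gamma,N\rangle,\;r}\big(L*X^N;\,X^{\gamma+N}\big).$$
It is understood to be zero unless $X^{\gamma+N}$ is a filling arc system. Equivalently,
$$[\![L*X^N]\!]=P_\Delta(L)\,X^N.$$

**Invariance and index.** The tangles $L*X^N*X^l$ and $L*X^{N+l}$ have the same diagram, and their gradings differ by $\langle N,l\rangle$. So (3.2) shows that $P_\Delta(L)$ does not depend on the large vector $N$. Choosing $N$ large for two diagrams of $L$, isotopy invariance follows from (H1). Part 1 of the Theorem follows from completeness.

**Mirror images and local links.** Applying (3.2) to $X^N*L*X^N$ in two ways gives
$$[\![X^N*L]\!]=X^NP_\Delta(L).$$
Together with (H4), this proves the mirror property. A link in a ball can be drawn away from all edges, and then our complex is its Khovanov complex. This proves part 5.

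**The OPE.** Take $N$ large for $L_1$, $L_2$ and $L_1*L_2$. By (3.2),
$$X^NP_\Delta(L_1)P_\Delta(L_2)X^N=[\![(X^N*L_1)*(L_2*X^N)]\!]=X^NP_\Delta(L_1*L_2)X^N .$$
This proves part 2.

**Wall-crossing.** Any two triangulations are related by flips, so let $\Delta'$ be obtained by replacing $e$ with $e'$. Let $D=L*X^N$, with $N_e=0$ and $N$ large on the other edges. By Lemma 1, $D$ is complete. We check the hypothesis of Proposition 2 for $D*e$.

If $S$ contains no copy of $e'$, then $S*e$ is crossingless. If it contains $b\geq1$ copies, then $S*e$ has a row of $b$ crossings. Smoothing two neighbouring ones differently produces a returning arc, so only the all-$A$ and all-$B$ smoothings survive. They have no circles. They replace $e$ and one copy of $e'$ by one or the other pair of opposite sides of the quadrilateral. These two arc systems differ, because adjacent sides belong to a common triangle and are distinct edges.

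So the hypothesis holds, and $P(S*e;K)$ is the coefficient of $K$ in the skein product $S\,e$. We conclude that
$$[\![D*e]\!]=[\![D]\!]\,e .$$

Lemma 1, applied to $L$ together with copies of $e$, lets us iterate. For $M>n_e$ we obtain
$$P_\Delta(L)\,X^Ne^M=[\![D*e*\cdots*e]\!]=[\![D]\!]\,e^M .$$
Hence $P_\Delta(L)=[\![D]\!]X^{-N}$ in the skew field. The same argument with $e'$ gives the same expression for $P_{\Delta'}(L)$. This proves part 3.

### 3.5 Regular punctures

Replace each regular puncture by a boundary circle with one marked point, and choose an extension of the triangulation. The exponents of the new boundary edges in $P_\Delta(L)$ are non-negative. Discarding the terms in which one of them is positive is therefore multiplicative.

For links, this projection takes $F_\Delta(L)$ to the quantum trace of the punctured surface [8, Theorem 3 and its extension to surfaces with boundary]. So the summand of $\mathcal H(L)$ where these exponents vanish categorifies that quantum trace. It inherits the OPE and the absence of exotics.

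## 4 Pyramid partitions and the absence of exotics

### 4.1 Pyramid partitions

The interior edges cut a diagram into *segments*. The diagram is *normal* if each segment joins two different sides of a triangle, a corner to the opposite side, or two different corners. Every lamination has a normal diagram.

Place a *stone* $p$ at each intersection with an interior edge, coloured by that edge $e(p)$. A segment joining two sides cuts off a corner. Orient it so that this corner is on its left, and declare the stone at its head to lie *immediately above* the stone at its tail. As in [4], a *pyramid partition* is a set $\pi$ of stones which contains, with each stone, those immediately above it. These are the order ideals familiar from cluster expansions at $q=1$ [19].

In each of the two triangles containing $e$, look from the opposite corner towards $e$, and take the right side minus the left side. Let $\gamma_e\in\mathbb Z^\Delta$ be the sum of these two differences. These are the charges of the nodes of the BPS quiver. Muller's compatibility relation [7, Section 7] reads, in our conventions,
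$$\langle\gamma_e,k\rangle=-k_e .$$

### 4.2 Layered tangles

We call $e\times(0,1)$ the *wall* of $e$. A vertically framed tangle is *layered* if, for each triangle $\tau$, there is a function $h_\tau$ on $\tau\times(0,1)$ such that:

- it maps each vertical line increasingly onto $(0,1)$;
- near each wall it depends only on the height;
- each segment in $\tau$ lies in a level set of its own.

Products of layered tangles are layered.

**Lemma 4.** *Every lamination is loosely isotopic to a layered tangle with normal diagram.*

For simple closed curves this is the ordering theorem of [9]. We give a short proof, using the idea behind the stackings of [20].

*Proof.* The free group $\pi_1(\mathcal C)$ has a total order invariant under multiplication on both sides. We use it to order the lifts of the lamination to the universal cover.

The lifts of an arc are permuted freely and transitively, so they inherit an invariant order. A simple closed curve represents an element $g$ which is not a proper power, so the centralizer of $g$ is $\langle g\rangle$. Its lifts thus correspond bijectively to the conjugates of $g$, and again inherit an invariant order. We order lifts of different components by any fixed order of the components.

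The dual graph of the lifted triangulation is a tree, so a normal lift visits each triangle at most once. We obtain total orders on the segments in each triangle and on the stones on each edge, and these orders agree. Choose heights for the stones in this order. Since the sides of a triangle are disjoint, we can then choose $h_\tau$ and put each segment on a level set. The diagram is crossingless, so this change of heights is a loose isotopy. ∎

### 4.3 The spectrum

**Proposition 5.** *Let $L$ be layered with normal diagram. Then $\mathcal H(L)$ lies in $r=0$. It has a basis labelled by the pyramid partitions, in which $\pi$ has charge*
$$\gamma_c+\sum_{p\in\pi}\gamma_{e(p)} ,$$
*where the core charge $\gamma_c$ does not depend on $\pi$.*

*Proof.* We remove the stones of $L*X^N$ one at a time. By (H1) we may use loose isotopies.

Let $p$ be the lowest stone in the wall of some edge $e$. Take one copy of $e$ from $X^N$ and raise it inside the wall until it lies just below $p$. Apply (H3) to the crossing at $p$.

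In either smoothing, the two segments which ended at $p$ are prolonged along $e$ to opposite ends of it. They turn left in the $A$-smoothing and right in the $B$-smoothing. Push each prolongation into the triangle of its segment, within the level set of that segment. Both smoothings then have the form $L'*X^{N-e}$, with $L'$ layered and with one stone fewer.

When no stones remain, each segment is an arc between corners, alone in its level disc. If some segment joins a corner to itself, we shrink it inside this disc, and the homology vanishes by (H2). Otherwise we push each segment $\sigma$, inside its disc, parallel to a side $s(\sigma)$. The diagram becomes a crossingless monomial. Its homology is one-dimensional, with $r=0$ and charge
$$\gamma=\sum_\sigma s(\sigma)-\sum_pe(p). \tag{4.1}$$

The connecting maps in (H3) raise $r$, so by induction they all vanish. Hence $\mathcal H(L)$ is the direct sum of these one-dimensional spaces.

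Let $\pi$ be the set of stones at which we chose $B$. A segment ends with both endpoints in one corner exactly when it cuts off that corner, its head is not in $\pi$ and its tail is in $\pi$. So the surviving choices are the pyramid partitions.

Finally, the side joining two corners is the sum of all three sides minus the two sides opposite those corners. Therefore (4.1) is a constant plus a sum of contributions of the individual stones. Changing $A$ to $B$ at $p$ changes its contribution by $\gamma_{e(p)}$. ∎

With Lemma 4, this proves part 4 and completes the proof of the Theorem. For such defects $\dim\mathcal H^{j,0}_\gamma$ is the coefficient of $q^j$ in the protected spin character. A related linearity theorem, for products of closed curves in foam categories, is due to Queffelec [21].

## 5 $SU(2)$ super Yang-Mills

Here $\mathcal C$ is an annulus with one marked point on each boundary. There are two boundary edges $b_1,b_2$ and two interior edges $e_\circ,e_\bullet$.

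### 5.1 The fundamental Wilson line

The core curve $c$ has two stones, and we name the edges so that $\circ$ lies above $\bullet$. Then
$$\gamma_\circ=b_1+b_2-2e_\bullet,\qquad\gamma_\bullet=2e_\circ-b_1-b_2 .$$
By (4.1) the core charge is $u=e_\bullet-e_\circ=-\frac12(\gamma_\circ+\gamma_\bullet)$, as in [4].

There are three pyramid partitions, with distinct charges. By mirror symmetry they all have $j=0$. With $w=u+\gamma_\circ$ we find
$$P_\Delta(c)=X^u+X^w+X^{-u},\qquad\langle w,u\rangle=1 .$$

### 5.2 Wilson lines of any spin

Let $\beta_n$ be the arc which starts along $b_1$, spirals inwards for $n+1$ turns while rising, and returns to its starting point above the earlier turns. Choose the sense of rotation so that the oriented smoothings of its $n$ crossings have type $A$, and make its endpoints level.

Up to a loose isotopy this arc is layered, since its height is monotone. Its stones form a zigzag of $n$ white stones above $n$ black ones. This is the pyramid arrangement used in [4] for the Wilson line in the representation $\mathbf{n+1}$.

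Smooth the innermost crossing. The $A$-smoothing is $c\,\beta_{n-1}$. The $B$-smoothing is $\beta_{n-2}$ with a curl, worth $-q^{3/2}$, or a returning arc if $n=1$. So in the skein algebra
$$\beta_n=q^{1/2}c\,\beta_{n-1}-q\,\beta_{n-2},\qquad\beta_0=b_1,\quad\beta_{-1}=0 .$$
By Proposition 5,
$$P_\Delta(\beta_n)=q^{n/2}\,W_n\,X^{b_1},\qquad W_{n+1}=W_nP_\Delta(c)-W_{n-1},\quad W_0=1,\quad W_{-1}=0 .$$

The recursion is the OPE of $SU(2)$ Wilson lines, and $b_1$ pairs trivially with $\gamma_\circ$ and $\gamma_\bullet$. So, up to the overall shifts, $\mathcal H(\beta_n)$ is our space of states for the Wilson line of spin $n/2$. The pyramid partitions counted in [4] label a basis of it.

The spin content is given by a known formula for the Kronecker quiver [22]. In terms of symmetric $q$-binomials,
$$W_n=\sum_{d_\bullet\le d_\circ\le n}\begin{bmatrix}n-d_\bullet\\ d_\circ-d_\bullet\end{bmatrix}\begin{bmatrix}d_\circ\\ d_\bullet\end{bmatrix}X^{nu+d_\circ\gamma_\circ+d_\bullet\gamma_\bullet}. \tag{5.1}$$

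To check it, put $a=n-d_\circ$, $b=d_\bullet$ and $m=d_\circ-d_\bullet$. The charge is then $(a-b)u+mw$, and the coefficient is $g_{a,m}g_{b,m}$ with $g_{a,m}=\left[\begin{smallmatrix}a+m\\m\end{smallmatrix}\right]$. The recursion for $W_n$ becomes
$$(g_{a,m}-q^mg_{a-1,m})(g_{b,m}-q^{-m}g_{b-1,m})=q^{b-a}g_{a,m-1}\,g_{b,m-1},$$
which is the product of the two $q$-Pascal rules.

At $q=-1$ each coefficient of (5.1) has sign $(-1)^{(n+1)(d_\circ+d_\bullet)}$. This is the sign found in [4] from the deformation complex. For example, the entry $+9$ at $(d_\circ,d_\bullet)=(3,1)$ for the representation $\mathbf 5$ becomes $(q^2+1+q^{-2})^2$, the character of spins $2\oplus1\oplus0$.

### 5.3 Knotted defects

Let $\kappa$ be the closure in the annulus of the two-strand braid with one crossing, whose oriented smoothing has type $A$. Its index is
$$F_\Delta(\kappa)=q^{1/2}W_2-q^{-3/2}.$$

Apply (H3) to the outermost crossing of $\beta_2$. The $A$-smoothing is $\kappa*b_1$. The $B$-smoothing has one crossing left, whose smoothings are $b_1$ and a diagram with a returning arc. Its homology is therefore one-dimensional, with $r=0$.

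It follows that $\mathcal H(\kappa)$ has dimension at most eight in $r=0$, at most one in $r=-1$, and vanishes otherwise. Comparing with the index gives
$$P_\Delta(\kappa)=q^{1/2}W_2+q^{-1/2}t^{-1}.$$
This defect carries the eight states of the adjoint Wilson line, with shifted spin, and one neutral exotic state.

The homology is strictly finer than the index, in every theory considered here. There are non-trivial links in a ball with the Jones polynomial of an unlink [23], while Khovanov homology over $\mathbb F_2$ detects unlinks [16]. By part 5, such a link and the unlink, suitably framed, have the same protected spin characters but different spaces $\mathcal H$.

## 6 Conclusions

We have lifted the framed BPS index of $\mathcal S[A_1]$ theories to a link homology, defined for all defects including knotted ones. Its full Poincaré polynomial obeys the OPE and the framed wall-crossing formula. For half-BPS defects it has no exotic states, and the pyramid partitions of the localization approach label a basis.

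Several problems remain open.

- The complex of [14] is defined over $\mathbb Z$, but our proof of Proposition 2 uses characteristic two to avoid signs. An integral version would give complex spaces of states.
- For laminations we obtain the $J_3$ grading and its symmetry under $j\to-j$. We have not constructed the raising and lowering operators of the rotation group.
- In higher rank the edges of the triangulation should be replaced by webs, and Khovanov homology by its $\mathfrak{sl}_n$ analogue. This would extend the construction to the $SU(3)$ defects of [4].
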